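\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xan}{X^{\mathrm{an}}}
\newcommand{\Xdiv}{X^{\mathrm{div}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vt}{v_{\mathrm{triv}}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\NP}{MA^{np}}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\CPSH}{CPSH}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
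\DeclareMathOperator{\ii}{I}
\newcommand{\Phom}{\PSH_{\mathrm{hom}}}
\newcommand{\Psup}{\PSH_{\mathrm{sup}}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rmk}[prop]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title[The domain and range of the Monge--Amp\`ere operator]{The domain and range of the Monge--Amp\`ere operator over a trivially valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a polarized unibranch variety over a trivially valued field, the Monge--Amp\`ere equation is known to be solvable for every measure of finite energy. We remove the energy assumption, in all dimensions and characteristics. We determine the largest class of psh functions to which the Monge--Amp\`ere operator extends continuously along decreasing nets, and prove that its range consists exactly of the probability measures whose pluripolar part is carried by closed points. We also prove existence and uniqueness of solutions with arbitrary prescribed singularities of positive mass.
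\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The aim of this paper is to decide which measures are Monge--Amp\`ere measures over a trivially valued field.

Let $X$ be an irreducible projective variety of dimension $n\ge1$ over an algebraically closed field $k$, and $\Xan$ its Berkovich analytification for the trivial absolute value. Fix an ample real class $\om$, of volume $V=(\om^n)$. The main theorem of Boucksom and Jonsson \cite[Theorem~A]{BJ} extends the Monge--Amp\`ere operator to the space $\cE^1$ of $\om$-psh functions of finite energy, and shows that it embeds $\cE^1/\R$ densely in the space $\cM^1$ of probability measures of finite energy. They proved that this embedding is onto when $X$ is smooth and either $\operatorname{char}k=0$ or $n\le2$. They also showed that surjectivity is equivalent to the \emph{envelope property}, which forces $X$ to be unibranch. The envelope property has now been proved by Wu \cite{Wu} for normal varieties in characteristic zero, and by Fang, Han and Xia \cite{FHX} for all unibranch varieties. So the hypothesis on $X$ is settled:
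\begin{equation}\label{equ:CY}
\MA\colon\cE^1/\R\to\cM^1\ \text{ is bijective iff $X$ is unibranch.}
\end{equation}
We take \eqref{equ:CY} as our starting point and remove the remaining hypothesis, that of finite energy. From now on $X$ is assumed to be unibranch, for instance normal.

\subsection*{The maximal Monge--Amp\`ere operator}
Write $\PSH$ for the set of $\om$-psh functions. Each of them is the limit of a decreasing net in the set $\cH$ of piecewise linear functions defined by ample test configurations that dominate the trivial one. On $\cH$, the operator $\MA$ is given by intersection numbers.

Let $\cD$ be the set of $\f\in\PSH$ for which there is a measure $\MA(\f)$ such that $\MA(\f_i)\to\MA(\f)$ weakly for \emph{every} net $(\f_i)$ in $\cH$ decreasing to $\f$. It contains $\cE^1$, and it is the largest subset of $\PSH$ to which $\MA$ extends continuously along decreasing nets. One gets the same set using all continuous psh functions, or Fubini--Study functions when $\om$ is rational; see Lemma~\ref{lem:Lambda}.

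We attach three objects to any $\f\in\PSH$.
\begin{itemize}
\item The \emph{recession function} $\f^\infty$ is the homogeneous psh function such that
\[
\f^\infty(v)=\lim_{t\to+\infty}t^{-1}\f(tv)
\]
for all divisorial valuations $v\in\Xdiv$. The number $-\f^\infty(v)$ plays the role of the Lelong number of $\f$ along $v$.
\item The \emph{multiplicity} of $\f$ at a closed point $p\in X(k)$ is
\[
e_p(\f):=\sup\{c^n e(\fa)\mid c\in\Q_{>0},\ \fa\text{ is $\fm_p$-primary},\ \f\le c\log|\fa|+O(1)\}.
\]
Here ideals are taken on the normalization, $e(\fa)$ is the Hilbert--Samuel multiplicity, and $\sup\emptyset=0$.
\item The \emph{non-pluripolar Monge--Amp\`ere measure} is the increasing limit
\[
\NP(\f):=\lim_{t\to+\infty}\one_{\{\f>-t\}}\MA(\max\{\f,-t\}).
\]
Its total mass $m(\f)\in[0,1]$ is called the \emph{mass} of $\f$.
\end{itemize}
We view $X(k)$ as a subset of $\Xan$, and call a measure \emph{non-pluripolar} if it vanishes on pluripolar sets. Our main result is the following.

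\begin{thmA}
Let $X$ be an irreducible, unibranch projective variety, and $\om$ an ample class.
\begin{itemize}
\item[(i)] A function $\f\in\PSH$ lies in $\cD$ iff $\f^\infty(v)=0$ for every $v\in\Xdiv$ whose center is not a closed point. In that case
\[
\MA(\f)=\NP(\f)+V^{-1}\sum_{p\in X(k)}e_p(\f)\,\delta_p .
\]
\item[(ii)] For a Radon probability measure $\mu$ on $\Xan$, the equation $\MA(\f)=\mu$ has a solution $\f\in\cD$ iff
\[
\mu=\mu_0+\sum_{p\in X(k)}a_p\,\delta_p\quad\text{with $\mu_0$ non-pluripolar and $a_p\ge0$.}
\]
\item[(iii)] Let $\mu$ be as in (ii). If $\mu_0\ne0$, then $\f\mapsto\f^\infty$ is a bijection from the solutions modulo constants onto the set of homogeneous $\p\in\cD$ with $e_p(\p)=Va_p$ for all $p$. If $n\ge2$, then, whether or not $\mu_0$ vanishes, the solution is unique modulo constants iff all $a_p$ are zero.
\end{itemize}
\end{thmA}

Thus the whole mass can be placed at one closed point, possibly singular, or shared in any proportions among countably many. On the other hand, a Monge--Amp\`ere measure never charges the generic point $v_{Z,\mathrm{triv}}$ of a subvariety with $0<\dim Z<n$. In particular, $\MA$ fails to be onto the space of all probability measures as soon as $n\ge2$.

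One could try to enlarge the range by using only some preferred regularizations. The next result limits what can be gained in this way.

\begin{thmB}
Let $\f\in\PSH$ be arbitrary. If $\MA(\f_i)\to\mu$ for some net $(\f_i)$ in $\cH$ decreasing to $\f$, then $\mu-\NP(\f)$ is a positive measure carried by a countable union of sets $Z^\an$, with $Z\subsetneq X$ Zariski closed.
\end{thmB}

For example, a valuation $w$ of $k(X)$ that is not of linear growth is a pluripolar point lying in no such $Z^\an$ \cite[\S1.5, Proposition~4.38]{BJ}. Hence $\delta_w$ is not obtained from any decreasing regularization of any psh function.

\subsection*{Prescribed singularities}
The proof of Theorem~A goes through a classification of all psh functions of positive mass, whether or not they lie in $\cD$.

\begin{thmC}
The map $\f\mapsto(\f^\infty,\NP(\f))$ is a bijection from $\{\f\in\PSH\mid m(\f)>0\}/\R$ onto the set of pairs $(\p,\mu)$, where $\p$ is a homogeneous psh function and $\mu$ is a non-pluripolar Radon measure of total mass $m(\p)>0$.
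\end{thmC}

The bijection \eqref{equ:CY} is the part of this statement where $\p=0$ and $\mu\in\cM^1$. Injectivity fails in mass zero, see Remark~\ref{rmk:zero}.

\subsubsection*{Approximation from below}
The key estimate is Theorem~\ref{thm:below}. It says that a homogeneous function $\p\ge\f^\infty$ whose mass is close to that of $\f$ satisfies $(1-\e)\p+\e\theta\le\f$ for some $\theta\in\PSH$. It rests on an elementary inequality between volumes of divisors. Taking $\p$ to be defined by an ideal, we can locate the mass that is lost along a regularization of $\f$. This gives Theorem~B and the formula in Theorem~A\,(i).

\subsubsection*{Construction of solutions}
The non-pluripolar measure of a homogeneous function sits at the trivial valuation. To prove existence in Theorem~C, we replace this atom by $\mu$ in the Monge--Amp\`ere measures of the truncations of $\p$, and solve by means of \eqref{equ:CY}. It then remains to find homogeneous functions with given multiplicities at given points. These come from an infinite tower of blowups, built using complete intersection curves.

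\subsection*{Relation to other works}
The non-Archimedean Monge--Amp\`ere equation was solved by the variational method in \cite{BFJ}, uniqueness being due to Yuan and Zhang \cite{YZ}. Besides \cite{BJ,Wu,FHX}, the closest results that we know of are the toric theory of \cite{BGJK}, which allows unbounded solutions but no mass on the toric boundary, and Zhang's treatment of measures of finite energy in nef and big classes over discretely valued fields \cite{Zha}. On a curve, Theorem~A reduces to the known theory of the tree Laplacian, see \cite[Example~7.20]{BJ}.

In complex analysis, the maximal domain of the Monge--Amp\`ere operator was found by Cegrell and B{\l}ocki \cite{Ceg,Blo06} in the local case, and studied on compact manifolds in \cite{CGZ}. Pluripolar measures are considered in \cite{ACCP,CG}, and the description of the range is posed as a problem in \cite{DGZ}.

Several of our arguments have complex models. Non-pluripolar measures come from \cite{GZ,BEGZ}, and the monotonicity of their mass from \cite{WN}. Theorem~C is the counterpart of a theorem of Darvas, Di~Nezza and Lu \cite{DDLa}, which extends \cite{GZ,Din}. Theorem~\ref{thm:below} is the counterpart of a lemma of \cite[\S4]{DDLb}, with a different proof. Our uniqueness proof uses the Cauchy--Schwarz technique of \cite{Blo03,YZ} in the form given in \cite{BJ}. Testing membership in $\cD$ with hyperplanes is an idea that appears in examples in \cite{CGZ}.

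We use \cite{FHX} only to know that $\om$ has the envelope property. For $X$ smooth in characteristic zero, this is already in \cite[Theorem~5.20]{BJ}.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:np} lists the results we import, and sets up the non-pluripolar operator.
\item Section~\ref{sec:rec} studies recession functions and proves the approximation from below.
\item Section~\ref{sec:pres} proves Theorem~C.
\item Section~\ref{sec:dom} proves Theorem~B and Theorem~A\,(i).
\item Section~\ref{sec:range} completes the proof of Theorem~A.
\end{itemize}

\subsection*{Notation and conventions}
We follow the notation of \cite{BJ}, where our $\cH$ is called $\cH^{\mathrm{dom}}(\om)$.
\begin{itemize}
\item Measures are positive Radon measures on $\Xan$, and $|\mu|$ is the total mass of $\mu$.
\item The scaling action is $(t\cdot\f)(v)=t\f(t^{-1}v)$. The subsets $\Phom$, $\Psup$ and $\CPSH$ of $\PSH$ consist of the functions that are scaling invariant, have supremum $0$, and are continuous, respectively.
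\item We put $\f^{[t]}:=\max\{\f,-t\}$, and $\log|\fb|(v):=-v(\fb)$ for an ideal $\fb$. The zero locus of $\fb$ is $Z(\fb)$.
\item The symbol $\lesssim$ hides a constant that depends only on $n$.
\end{itemize}

\section{The non-pluripolar Monge--Amp\`ere operator}\label{sec:np}
In this section we state the known results on which the paper relies, reduce to the normal case, and establish the formal properties of $\NP$.

\subsection{Background}
By \cite[Theorem~A]{FHX}, every real numerical class on an irreducible unibranch projective variety has the envelope property: the usc regularized supremum of a family of psh functions that is bounded above is psh. Given this, the following facts are proved in \cite{BJ}, to which the numbers refer.

\begin{itemize}
\item[(F1)] The set $\PSH$ is convex, and stable under finite maxima, addition of constants, the scaling action, and decreasing limits other than $-\infty$. Each $\f\in\PSH$ is finite on $\Xdiv$ and satisfies $\sup\f=\f(\vt)$, and $t\mapsto\f(tv)$ is convex. An inequality between psh functions holds on $\Xan$ if it holds on $\Xdiv$. The set $\cH$ is uniformly dense in $\CPSH$. (4.5, 4.7, 4.12, 4.15--4.17, 4.22.)
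\item[(F2)] The regularized supremum of a family of psh functions that is bounded above agrees with the supremum on $\Xdiv$. The set $\Psup$ is compact for pointwise convergence on $\Xdiv$. (5.6, 5.11.)
\item[(F3)] Mixed Monge--Amp\`ere measures of functions in $\cE^1$ are positive, multilinear and non-pluripolar, and $\MA(t\cdot u)=t_\star\MA(u)$. (7.18, 7.19, 7.49.)
\item[(F4)] For $u,w\in\cE^1$ we have $\MA(\max\{u,w\})=\MA(u)$ on $\{u>w\}$. If $u=w$ on an open set, then $\MA(u)=\MA(w)$ on that set. (7.40, 7.41.)
\item[(F5)] If $u_i\searrow u$ and $w_i\searrow w$ in $\cE^1$, then $w_i\MA(u_i)\to w\MA(u)$ weakly. If a net $(u_i)$ in $\cE^1$ increases on $\Xdiv$ to $u\in\cE^1$, then $\MA(u_i)\to\MA(u)$ weakly and $\int u_i\MA(u_i)\to\int u\MA(u)$. The operator $\MA$ is also continuous for uniform convergence of bounded functions. (7.21, 7.38, 7.32.)
\item[(F6)] The map $\MA\colon\cE^1/\R\to\cM^1$ is bijective, and a probability measure $\mu$ lies in $\cM^1$ iff $\cE^1\subset L^1(\mu)$. (9.20, 10.4, 12.8.)
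\end{itemize}

Let $\nu\colon X^\nu\to X$ be the normalization. By \cite[Lemma~5.13 and the proof of Theorem~5.12]{BJ}, $\nu^\an$ is a homeomorphism and $\nu^\star\colon\PSH(\om)\to\PSH(\nu^\star\om)$ is bijective. These identifications respect closed points, divisorial valuations and the dimensions of their centers. They also respect $\MA$ on $\cE^1$, by \cite[Proposition~7.19]{BJ}. By Lemma~\ref{lem:Lambda}, whose proof does not use normality, $\cD$ and the limit measures in Theorem~B can be described in terms of $\CPSH$. We may therefore assume for the rest of the paper that $X$ is \textbf{normal}.

\subsection{Basic properties}
Let $\f\in\PSH$. By (F4), the measures $\MA(\f^{[s]})$ with $s\ge t$ all agree on $\{\f>-t\}$. Hence $\NP(\f)$ is well defined, and equals $\MA(\f^{[t]})$ on $\{\f>-t\}$. By (F3) it is non-pluripolar, it equals $\MA(\f)$ when $\f\in\cE^1$, and $\NP(t\cdot\f)=t_\star\NP(\f)$. It is unchanged if a constant is added to $\f$.

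The first inequality below is due to Demailly in the complex case.

\begin{lem}\label{lem:basic}
For $\f,\f'\in\PSH$ and $\e\in(0,1)$ we have:
\begin{itemize}
\item[(i)] $\NP(\max\{\f,\f'\})\ge\one_{\{\f>\f'\}}\NP(\f)+\one_{\{\f\le\f'\}}\NP(\f')$, with equality on $\{\f>\f'\}$;
\item[(ii)] $\NP((1-\e)\f+\e\f')\ge(1-\e)^n\NP(\f)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $\f,\f'$ are bounded. Then (ii) follows from (F3), and the equality in (i) from (F4). For $\delta>0$, (F4) also gives $\MA(\max\{\f,\f'+\delta\})\ge\one_{\{\f\le\f'\}}\MA(\f')$. Letting $\delta\to0$ proves (i).

In general we may assume $\f,\f'\le0$. Fix $t>0$ and put $s=t/\min\{\e,1-\e\}$. Replacing $\f,\f'$ by $\f^{[s]},\f'^{[s]}$ does not change the truncation at level $-t$ of any of the four functions in the statement. The bounded case thus gives (i) and (ii) on $\{\f>-t\}\cap\{\f'>-t\}$. These sets exhaust the complement of a pluripolar set.
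\end{proof}

We shall use the increasing cutoff functions
\[
\kappa_t(x):=\max\{x,-t\}-\max\{x,1-t\}+1\in[0,1].
\]
They vanish for $x\le-t$ and equal $1$ for $x\ge1-t$.

\begin{lem}\label{lem:cutoff}
If a net $(\f_i)$ in $\cE^1$ decreases to $\f\in\PSH$, then $\kappa_t(\f_i)\MA(\f_i)\to\kappa_t(\f)\NP(\f)$ weakly for each $t$. In particular, every cluster point of $(\MA(\f_i))$ dominates $\NP(\f)$.
\end{lem}

\begin{proof}
By (F4), $\kappa_t(\f_i)\MA(\f_i)=(\f_i^{[t]}-\f_i^{[t-1]}+1)\MA(\f_i^{[t]})$, so (F5) applies. The last assertion follows by letting $t\to\infty$.
\end{proof}

\section{Recession functions}\label{sec:rec}
We show here that the mass of a psh function depends only on its recession function, and is a limit of volumes of divisors. We deduce the approximation from below.

\subsection{Mass and recession}
If $\f\in\Psup$, then $t^{-1}\cdot\f\le0$ increases with $t$, see \cite[Lemma~6.25]{BJ}. By the envelope property,
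\[
\f^\infty:=\Big(\sup_{t>0}\,t^{-1}\cdot\f\Big)^\star
\]
lies in $\Phom$, and $\f\le\f^\infty$. For general $\f\in\PSH$ we put $\f^\infty:=(\f-\sup\f)^\infty$. By (F2), $\f^\infty(v)=\lim_{t\to\infty}t^{-1}\f(tv)$ on $\Xdiv$. It follows from (F1) that $\f\mapsto\f^\infty$ commutes with maxima and convex combinations, and that for $\p\in\Phom$
\[
\f\le\p+O(1)\iff\f^\infty\le\p .
\]

\begin{prop}\label{prop:mass}
Let $\f,\f'\in\PSH$ and $\p\in\Phom$. Then:
\begin{itemize}
\item[(i)] $\NP(\p)=m(\p)\,\delta_{\vt}$;
\item[(ii)] $m(\f)=m(\f^\infty)$;
\item[(iii)] $m(\f)\le m(\f')$ if $\f\le\f'+O(1)$;
\item[(iv)] $m(\p_i)\to m(\p)$ if a net $(\p_i)$ in $\Phom$ decreases to $\p$, or increases to $\p$ on $\Xdiv$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\fb$ be a nonzero ideal. The image of $\NP(\p)$ under $v\mapsto v(\fb)$ is a finite, scaling invariant measure on $[0,+\infty]$. It has no mass at $+\infty$, since $Z(\fb)^\an$ is pluripolar. It is therefore concentrated at $0$. The open sets $\{v\mid v(\fb)>0\}$ cover $\Xan\setminus\{\vt\}$, and (i) follows by inner regularity.

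For (ii), assume $\sup\f=0$ and put $u_t:=t^{-1}\cdot\f^{[t]}=\max\{t^{-1}\cdot\f,-1\}$. By (F3),
\[
\int u_t\MA(u_t)=t^{-1}\int\f^{[t]}\MA(\f^{[t]})=\int_{\{\f>-t\}}(1+t^{-1}\f)\NP(\f)-1,
\]
which tends to $m(\f)-1$. As $u_t$ increases on $\Xdiv$ to $u:=\max\{\f^\infty,-1\}$, (F5) gives
\[
m(\f)=1+\int u\MA(u).
\]
This proves (ii), and also (iv), by (F5) again.

For (iii) we may assume, by (ii), that $\f\le\f'$ are homogeneous. Lemma~\ref{lem:basic}\,(i) gives $\NP(\f')\ge\one_{\{\f=\f'\}}\NP(\f)$. Both functions vanish at $\vt$, so we conclude by (i).
\end{proof}

\subsection{Algebraic functions}
Call a function \emph{algebraic} if it has the form $\chi=c\log|\fb|$, with $c\in\Q_{>0}$ and $\fb\subset\cO_X$ a nonzero ideal. Such functions are stable under maxima. A \emph{model} for $\chi$ is a birational morphism $\pi\colon Y\to X$, with $Y$ normal and projective, such that $\fb\cdot\cO_Y=\cO_Y(-E)$ is invertible. We then write $B_\chi:=cE$, so that $\chi(v)=-v(B_\chi)$ for $v\in\Xdiv$.

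\begin{lem}\label{lem:alg}
An algebraic function $\chi$ is psh iff $\pi^\star\om-B_\chi$ is nef, and then
\[
V\,m(\chi)=(\pi^\star\om-B_\chi)^n .
\]
Every $\p\in\Phom$ is the limit of a decreasing net of algebraic psh functions.
\end{lem}

\begin{proof}
We may take $\pi$ to be the normalized blowup of $\fb$. Let $\cX$ be the deformation to the normal cone of the subscheme defined by $\fb$. Its central fiber is $\widetilde X+P$, where $\widetilde X$ is the blowup of $\fb$ and $P$ restricts on $\widetilde X$ to the exceptional divisor. The function $\chi^{[c]}$ is the PL function attached to $-cP$, see \cite[Examples~1.7 and~2.5]{BJ}.

If $\chi$ is psh, then $\om_\cX-cP$ is relatively nef by \cite[Lemma~4.3]{BJ}. Restricting to $\widetilde X$ shows that $\pi^\star\om-cE$ is nef. On the normalization of $\cX$, the valuation $\vt$ corresponds to the strict transform of $\widetilde X$, which has multiplicity one. By \cite[Proposition~7.19\,(ii)]{BJ}, $\MA(\chi^{[c]})$ has mass $V^{-1}(\pi^\star\om-cE)^n$ at $\vt$. This mass is $m(\chi)$, by Proposition~\ref{prop:mass}\,(i).

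Conversely, suppose $\pi^\star\om-cE$ is nef, and let $c'\in(0,c)$ be rational. As $-E$ is $\pi$-ample, $\pi^\star\om-c'E$ is ample. Choose a $\Q$-line bundle $L$ such that $\om-c_1(L)$ and $\pi^\star L-c'E$ are ample. Then $c'\log|\fb|$ is $L$-psh by \cite[Lemma~6.34]{BJ}, hence $\om$-psh. It decreases to $\chi$ as $c'\nearrow c$.

Finally, write $\p$ as the limit of a decreasing net in $\cH$. The homogenizations of its members are algebraic and psh, and they decrease to $\p$, by \cite[Lemma~6.13, Corollaries~6.16 and~6.17]{BJ}.
\end{proof}

\subsection{Approximation from below}

\begin{thm}\label{thm:below}
Let $\f\in\PSH$ and $\p\in\Phom$ satisfy $\f^\infty\le\p$. Let $\e=1/b$ with $b\ge2$ an integer, and assume
\[
m(\f)>(1-\e^n)\,m(\p).
\]
Then there is $\theta\in\PSH$ such that $(1-\e)\p+\e\theta\le\f$.
\end{thm}

\begin{cor}\label{cor:strict}
If $\f^\infty\le\p$ and $m(\f)=m(\p)>0$, then $\f^\infty=\p$.
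\end{cor}

\begin{proof}
For every $b$ we get $\f^\infty\ge(1-\e)\p+\e\theta^\infty$, with $\theta^\infty\in\Psup$. For fixed $v\in\Xdiv$, the value $\theta^\infty(v)$ is bounded independently of $b$, by (F2). Now let $b\to\infty$.
\end{proof}

The proof of the theorem relies on the following inequality.

\begin{lem}\label{lem:vol}
Let $Y$ be a normal projective variety of dimension $n$, $N$ a nef class, $D$ an effective $\Q$-Cartier divisor, and $b\ge2$ an integer. Then
\[
\vol(N)-\vol(N-bD)\le b^n\big(\vol(N)-\vol(N-D)\big).
\]
\end{lem}

\begin{proof}
By continuity and homogeneity of the volume \cite[\S2.2.C]{Laz}, we may assume that $N$ is a very ample line bundle and that $D$ is Cartier. For $q\ge1$, pick a section of $(b-1)qN$ that vanishes on no component of $D$. Since $Y$ is normal, multiplication by this section induces an injection
\[
H^0(qN)/H^0(qN-bqD)\hookrightarrow H^0(bqN)/H^0(bqN-bqD).
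\]
Compare dimensions, divide by $q^n/n!$, and let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Assume $\sup\f=0$. For $\lambda<0$, the function
\[
\widehat\f^\lambda(v):=\inf_{s>0}s^{-1}(\f(sv)-\lambda)
\]
lies in $\Phom$ and satisfies $\widehat\f^\lambda+\lambda\le\f$, see \cite[\S6.3]{BJ}. Let $v\in\Xdiv$. Letting $s\to\infty$ shows that $\widehat\f^\lambda(v)\le\f^\infty(v)$. If $a<\f^\infty(v)$, then $\f(sv)-as$ is bounded below for $s>0$, so $\widehat\f^\lambda(v)\ge a$ for $\lambda\ll0$. Hence $\widehat\f^\lambda$ increases to $\f^\infty$ on $\Xdiv$ as $\lambda\to-\infty$. By Proposition~\ref{prop:mass}, we can fix $\lambda$ such that $\rho:=\widehat\f^\lambda\le\p$ satisfies $m(\rho)>(1-\e^n)m(\p)$.

Choose nets $\rho_i\searrow\rho$ and $\p_i\searrow\p$ of algebraic psh functions, with a common index set. Replacing $\p_i$ by $\max\{\p_i,\rho_i\}$, we may assume $\rho_i\le\p_i$. For large $i$ we have $m(\rho_i)>(1-\e^n)m(\p_i)$. On a common model $\pi\colon Y\to X$ for $\rho_i$ and $\p_i$, put
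\[
N:=\pi^\star\om-B_{\p_i},\qquad D:=B_{\rho_i}-B_{\p_i}\ge0 .
\]
By Lemma~\ref{lem:alg}, $\vol(N)=Vm(\p_i)$ and $\vol(N-D)=Vm(\rho_i)$. Lemma~\ref{lem:vol} now gives $\vol(N-bD)>0$.

We can thus choose a $\Q$-line bundle $L$ on $X$ with $\om-c_1(L)$ ample and $\pi^\star L-B_{\p_i}-bD$ big. As $X$ is normal, some multiple $qL$ has a nonzero section $s$ such that $\operatorname{div}(\pi^\star s)\ge q(B_{\p_i}+bD)$. Then $\theta_i:=q^{-1}\log|s|$ lies in $\Psup$, and
\[
\theta_i\le b\rho_i-(b-1)\p_i\quad\text{on }\Xdiv .
\]
By (F2), a subnet of $(\theta_i)$ converges to some $\theta'\in\Psup$. We get $(1-\e)\p+\e\theta'\le\rho\le\f-\lambda$ on $\Xdiv$, hence on $\Xan$. So $\theta:=\theta'+b\lambda$ has the required property.
\end{proof}

\section{Equations with prescribed singularities}\label{sec:pres}
This section proves Theorem~C. By Proposition~\ref{prop:mass}\,(ii), the map in that theorem takes values in the stated set. We fix $\p\in\Phom$ with $m:=m(\p)>0$, and show that the map is surjective and injective over $\p$.

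\subsection{Existence}

\begin{thm}\label{thm:exist}
For every non-pluripolar measure $\mu$ of mass $m$, there is $\f\in\Psup$ such that $\f^\infty=\p$ and $\NP(\f)=\mu$.
\end{thm}

We first approximate $\mu$, by a minimax argument familiar from Nikishin's factorization theorem.

\begin{lem}\label{lem:approx}
There is an increasing sequence of measures $\mu_j\le\mu$ such that $|\mu-\mu_j|\to0$ and $\PSH\subset L^1(\mu_j)$ for all $j$.
\end{lem}

\begin{proof}
We claim that $\mu\{u<-t\}\to0$ as $t\to\infty$, uniformly for $u\in\Psup$. Otherwise there are $\delta>0$ and $u_l\in\Psup$ with $\mu\{u_l<-2^l\}\ge\delta$ for all $l\ge1$. The function $\sum_l2^{-l}u_l\in\Psup$ equals $-\infty$ at each point that lies in infinitely many of these sets. Such points form a set of measure at least $\delta$, a contradiction.

Given $l\ge1$, choose $t$ with $\mu\{u<-t\}\le1/l$ for all $u\in\Psup$. The set
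\[
G:=\Big\{g\in L^\infty(\mu)\ \Big|\ 0\le g\le1,\ \int(1-g)\,\mu\le1/l\Big\}
\]
is convex and weak-$*$ compact. The bounded functions in $\Psup$ form a convex set, and for each of them $g:=\one_{\{u\ge-t\}}\in G$ satisfies $\int(-u)g\,\mu\le t$. By the minimax theorem \cite{Sio}, a single $g_l\in G$ satisfies this inequality for all bounded $u\in\Psup$. By monotone convergence, it does so for all $u\in\Psup$. Put $\mu_j:=(\max_{l\le j}g_l)\,\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Proposition~\ref{prop:mass}\,(i), we have $\MA(\p^{[j]})=m\,\delta_{\vt}+\sigma_j$ for $j\ge1$, with $\sigma_j$ a measure of mass $1-m$. By Lemma~\ref{lem:approx} and (F6), there is $\f_j\in\cE^1$ such that $\sup\f_j=0$ and
\[
\MA(\f_j)=\mu_j+(m-|\mu_j|)\,\delta_{\vt}+\sigma_j .
\]
The set $\{\f_j>\p^{[j]}\}$ does not contain $\vt$, so $\MA(\f_j)\ge\MA(\p^{[j]})$ on it. Lemma~\ref{lem:basic}\,(i) then gives $\MA(\max\{\f_j,\p^{[j]}\})\ge\MA(\p^{[j]})$. Both sides have mass one, so they are equal. By (F6) the two functions differ by a constant, and they agree at $\vt$. This proves
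\[
\f_j\le\p^{[j]} .
\]

Put $u_j:=(\sup_{l\ge j}\f_l)^\star\in\cE^1$. Then $u_j(\vt)=0$ and $u_j\le\p^{[j]}$, so $(u_j)$ decreases to some $\f\in\Psup$ with $\f\le\p$. By Lemma~\ref{lem:basic}\,(i), $\MA(\max\{\f_j,\dots,\f_l\})\ge\mu_j$ for $l\ge j$. Hence $\MA(u_j)\ge\mu_j$, by (F2) and (F5). For $j\ge l$ this gives
\[
\kappa_t(u_j)\MA(u_j)\ge\kappa_t(\f)\,\mu_l .
\]
Let $j\to\infty$, using Lemma~\ref{lem:cutoff}, and then $t,l\to\infty$. Since $\mu\{\f=-\infty\}=0$, we obtain $\NP(\f)\ge\mu$. But $m(\f)\le m$ by Proposition~\ref{prop:mass}\,(iii), so $\NP(\f)=\mu$. Finally, $\f^\infty=\p$ by Corollary~\ref{cor:strict}.
\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{thm:unique}
If $\f_1,\f_2\in\Psup$ satisfy $\f_1^\infty=\f_2^\infty=\p$ and $\NP(\f_1)=\NP(\f_2)$, then $\f_1=\f_2$.
\end{thm}

Write $\ii(u,u'):=\int(u'-u)(\MA(u)-\MA(u'))$. We need a version of \cite[Lemma~7.30]{BJ} that involves only the mutual distances of the functions.

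\begin{lem}\label{lem:CS}
Let $u,u',w\in\PSH$ be bounded, and suppose that any two of them differ by at most $M$. Then, with $\gamma:=2^{-n}$,
\[
\Big|\int(u'-u)(\MA(w)-\MA(u))\Big|\lesssim\ii(u,u')^\gamma M^{1-\gamma}.
\]
\end{lem}

\begin{proof}
We use the energy pairing and the seminorms $\|h\|_\Gamma^2=-(0,h)^2\cdot\Gamma$ of \cite[\S3.3]{BJ}. The estimates proved there extend to $\cE^1$ by monotone approximation, and the quantity $d_\om$ in them is comparable to $V\ii$, see \cite[Theorem~7.14, Proposition~7.27]{BJ}.

Put $\tau:=\frac12(u+w)$ and $\Gamma_j:=(\om,w)^j\cdot(\om,u)^{n-1-j}$. The value of $\ii$ on any two of $u,u',w,\tau$ is at most $2M$. By the Cauchy--Schwarz inequality, $V$ times the left-hand side is
\[
\Big|\sum_{j=0}^{n-1}(0,u'-u)\cdot(0,w-u)\cdot\Gamma_j\Big|\le\sum_{j=0}^{n-1}\|u'-u\|_{\Gamma_j}\|w-u\|_{\Gamma_j}.
\]
Here $\|w-u\|^2_{\Gamma_j}\le V\ii(u,w)\le2VM$, while \cite[Lemma~3.33]{BJ} gives
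\[
\|u'-u\|^2_{\Gamma_j}\le2^{n-1}\|u'-u\|^2_{(\om,\tau)^{n-1}}\lesssim V\ii(u,u')^{2\gamma}M^{1-2\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Put $\mu:=\NP(\f_1)$, $\f':=\max\{\f_1,\f_2\}$ and $\f:=\max\{\f_1,\f'-1\}$. Both functions lie in $\Psup$ and have recession function $\p$, hence mass $m$. By Lemma~\ref{lem:basic}\,(i), $\NP(\f)=\NP(\f')=\mu$. On $\{\f>-\infty\}$, the function $f:=\f'-\f$ takes values in $[0,1]$. We shall prove that
\begin{equation}\label{equ:mean}
m\,f(v)=\int f\,\mu\quad\text{for all }v\in\Xdiv .
\end{equation}
As $f(\vt)=0$, this implies $f=0$ on $\Xdiv$, that is, $\f_2\le\f_1$. The theorem then follows by symmetry.

Fix $v\in\Xdiv$ and $\e=1/b$. Theorem~\ref{thm:exist} provides $h\in\Psup$ with $h\le\p$ and $\NP(h)=m\,\delta_v$. Theorem~\ref{thm:below} provides $\theta$ with $(1-\e)\p+\e\theta\le\f$. For $M\ge1$ large enough, the function $g:=(1-\e)h+\e\theta+M$ therefore satisfies
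\[
g\le\f+M,\qquad g(v)>\f(v),\qquad\NP(g)\ge(1-\e)^nm\,\delta_v,
\]
the last point by Lemma~\ref{lem:basic}\,(ii). For $a\in(0,1)$ put $t:=M/(1-a)$, and consider the bounded psh functions
\[
u:=\max\{a\f,-t\},\qquad u':=\max\{u,\f'\},\qquad w:=\max\{u,g\}.
\]
We have $0\le u'-u\le1$ and $0\le w-u\le M$. The three functions coincide outside the compact set $K:=\{\f\ge-t\}$, since $\f+M\le a\f$ there. We now let $a\to1$, keeping $\e$, $g$ and $M$ fixed. Then $K$ increases to $\{\f>-\infty\}$, and $f_a:=u'-u$ tends pointwise to $f$ on that set.

On $K$ we have $\MA(u)=\NP(a\f)$. Moreover, $\NP(a\f)\ge a^n\mu$ by Lemma~\ref{lem:basic}\,(ii), and $m(a\f)=m(a\p)\to m$ by Proposition~\ref{prop:mass}. Hence
\begin{equation}\label{equ:tv}
\one_K\MA(u)\to\mu\quad\text{in total variation.}
\end{equation}
On $\{f_a>0\}=\{\f'>u\}$ we have $\MA(u')=\mu$, by Lemma~\ref{lem:basic}\,(i). It follows that $\ii(u,u')=\int f_a(\one_K\MA(u)-\mu)\to0$. Lemma~\ref{lem:CS} and \eqref{equ:tv} then give
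\[
\lim_{a\to1}\int f_a\MA(w)=\lim_{a\to1}\int f_a\MA(u)=\int f\,\mu .
\]

By (F4), $\MA(w)$ and $\MA(u)$ agree outside $K$, so $\MA(w)(K)=\MA(u)(K)\to m$. For $a$ close to $1$ we have $v\in K$ and $g(v)>u(v)$, so $\MA(w)\ge(1-\e)^nm\,\delta_v$. As $0\le f_a\le\one_K$, we conclude that
\[
\Big|\int f\,\mu-m\,f(v)\Big|\le\big(1-(1-\e)^n\big)m .
\]
Letting $\e\to0$ proves \eqref{equ:mean}.
\end{proof}

Theorems~\ref{thm:exist} and~\ref{thm:unique} together prove Theorem~C.

\section{The domain of the Monge--Amp\`ere operator}\label{sec:dom}
We now study the limits of $\MA(\f_i)$ along the regularizations of a given psh function, and prove Theorem~B and Theorem~A\,(i).

\subsection{Limit measures}
For $\f\in\PSH$, let $\Lambda(\f)$ be the set of weak limits of $\MA(\f_i)$ along nets $(\f_i)$ in $\cH$ that decrease to $\f$. The space of probability measures is weakly compact. Hence $\Lambda(\f)$ is nonempty, and it is a single point iff $\f\in\cD$. For a continuous function $f>\f$, let $F(\f,f)$ be the weak closure of
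\[
\{\MA(u)\mid u\in\CPSH,\ \f<u<f\}.
\]

\begin{lem}\label{lem:Lambda}
We have $\Lambda(\f)=\bigcap_{f>\f}F(\f,f)$. If $(\f_i)$ is a net in $\PSH$ decreasing to $\f$, and $\mu_i\in\Lambda(\f_i)$, then every cluster point of $(\mu_i)$ lies in $\Lambda(\f)$.
\end{lem}

In particular, $\MA$ is continuous along decreasing nets in $\cD$, and $\Lambda(\f)$ does not change if $\cH$ is enlarged to $\CPSH$.

\begin{proof}
If usc functions $\f_i$ decrease to $\f<f$, then $\f_i<f$ for large $i$, by compactness of $\Xan$. If moreover $\f_i\in\cH$, then $\f_i+\delta\in\cH$ lies strictly between $\f$ and $f$ for small rational $\delta>0$, so $\MA(\f_i)\in F(\f,f)$. This proves one inclusion.

It also shows that $A:=\{u\in\cH\mid u>\f\}$ is directed downwards, with infimum $\f$. If $u\in\CPSH$ and $\f<u<f$, the same inequalities hold for all functions uniformly close to $u$. By (F1) and (F5), any $\mu\in\bigcap_fF(\f,f)$ is therefore a cluster point of $(\MA(u))_{u\in A}$. Passing to a subnet shows that $\mu\in\Lambda(\f)$.

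For the last assertion, note that $\mu_i\in F(\f_i,f)\subset F(\f,f)$ as soon as $\f_i<f$.
\end{proof}

By Lemma~\ref{lem:cutoff}, each $\mu\in\Lambda(\f)$ can be written
\[
\mu=\NP(\f)+\mu_{\mathrm{res}},\qquad\mu_{\mathrm{res}}\ge0,\qquad|\mu_{\mathrm{res}}|=1-m(\f).
\]
The next lemma bounds the residual measure $\mu_{\mathrm{res}}$ locally. It is stated in terms of $\f/2$, because this function always has positive mass: Lemma~\ref{lem:basic}\,(ii) gives $m(\f/2)\ge2^{-n}m(0)=2^{-n}$.

\begin{lem}\label{lem:local}
Let $\mu\in\Lambda(\f)$, let $U\subset\Xan$ be open, and let $\eta\in\PSH$ satisfy $\eta\le\f/2$ on $U$. Then $\mu_{\mathrm{res}}(U)\le2^n(1-m(\eta))$.
\end{lem}

\begin{proof}
Choose $\f_i\searrow\f$ in $\cH$ with $\MA(\f_i)\to\mu$. The bounded functions $u_i:=\max\{\f_i/2,\eta\}$ decrease to $u:=\max\{\f/2,\eta\}$. On $U$ we have $u_i=\f_i/2$, hence $\MA(\f_i)\le2^n\MA(u_i)$ by (F3) and (F4). Also $1-\kappa_{2t+1}(\f_i)\le1-\kappa_t(u_i)$ on $U$. Thus
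\[
\int_U(1-\kappa_{2t+1}(\f_i))\MA(\f_i)\le2^n\int(1-\kappa_t(u_i))\MA(u_i).
\]
By Lemma~\ref{lem:cutoff}, the measures on the left converge weakly to $\mu-\kappa_{2t+1}(\f)\NP(\f)\ge\mu_{\mathrm{res}}$. As $U$ is open, the same lemma yields
\[
\mu_{\mathrm{res}}(U)\le2^n\Big(1-\int\kappa_t(u)\NP(u)\Big).
\]
Let $t\to\infty$, and use $m(u)\ge m(\eta)$.
\end{proof}

\begin{prop}\label{prop:res}
Let $\f\in\PSH$ and $\delta>0$. There is an algebraic psh function $\chi=c\log|\fb|\ge\f^\infty$ with the following property. If $\fb=\fb'\cdot\fb''$ and $\chi'':=c\log|\fb''|$ is psh, then every $\mu\in\Lambda(\f)$ satisfies
\[
\mu_{\mathrm{res}}\big(\Xan\setminus Z(\fb')^\an\big)\le2^n\big(1-m(\chi''/2)\big)+\delta .
\]
\end{prop}

\begin{proof}
Choose $\e=1/b$ with $2^nn\e\le\delta$. By Lemma~\ref{lem:alg} and Proposition~\ref{prop:mass}, there are algebraic psh functions $\chi\ge\f^\infty$ with $m(\chi/2)$ arbitrarily close to $m(\f/2)>0$. For a suitable such $\chi$, Theorem~\ref{thm:below} gives $\theta\in\PSH$ with
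\[
(1-\e)\chi/2+\e\theta\le\f/2 .
\]
For $R>0$, the psh function $\eta:=(1-\e)\chi''/2+\e\theta-R$ is then at most $\f/2$ on the open set $U_R:=\{c\log|\fb'|>-R\}$. By Lemma~\ref{lem:basic}\,(ii),
\[
m(\eta)\ge(1-\e)^nm(\chi''/2)\ge m(\chi''/2)-n\e .
\]
Apply Lemma~\ref{lem:local} to $U_R$, and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Use Proposition~\ref{prop:res} with $\fb''=\cO_X$ and $\delta=1/j$. We get nonzero ideals $\fb_j$ such that $\mu_{\mathrm{res}}$ has mass at most $1/j$ outside $Z(\fb_j)^\an$.
\end{proof}

\subsection{Singularities at closed points}
If $Z(\fb)$ is finite, we write $\fb=\prod_p\fb_p$, where $\fb_p$ is $\fm_p$-primary or trivial. In the latter case $e(\fb_p):=0$.

\begin{lem}\label{lem:points}
Let $\alpha$ be an ample class on a normal projective variety $Y$ of dimension $n$. Let $\pi$ be the normalized blowup of an ideal $\fb$ with $Z(\fb)$ finite, and let $E_y$ be the Cartier divisor defined by $\fb_y$, for $y\in Z(\fb)$. For real numbers $c_y$, put $\beta:=\pi^\star\alpha-\sum_yc_yE_y$. Then
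\[
(\beta^n)=(\alpha^n)-\sum_yc_y^n\,e(\fb_y).
\]
If $\pi^\star\alpha-c\sum_yE_y$ is nef, then $\beta$ is nef when all $c_y\in[0,c]$, and ample when all $c_y\in(0,c)$.
\end{lem}

\begin{proof}
The $E_y$ are disjoint and are contracted to points, and $e(\fb_y)=-(-E_y)^n$, see \cite[\S4.3]{Ful}. This gives the formula.

For nefness we may assume, by convexity, that each $c_y$ is $0$ or $c$. Consider an irreducible curve. If it lies in some $E_y$ with $c_y=0$, then $\beta$ has degree zero on it. Otherwise the degree of $\beta$ on it is at least that of $\pi^\star\alpha-c\sum_yE_y$.

Finally, $\pi^\star\alpha-\delta\sum_yE_y$ is ample for small $\delta>0$. If all $c_y\in(0,c)$, then $\beta$ is a strict convex combination of this class and one of the nef classes just considered.
\end{proof}

Say that $\f\in\PSH$ is \emph{punctual} if $\f^\infty(v)=0$ for every $v\in\Xdiv$ whose center is not a closed point.

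\begin{lem}\label{lem:mult}
Let $\f$ be punctual. If $c\log|\fb|\ge\f^\infty$, then $Z(\fb)$ is finite and $c^ne(\fb_p)\le e_p(\f)$ for all $p$. If algebraic psh functions $\chi_i=c_i\log|\fb_i|$ decrease to $\f^\infty$, then $c_i^n\,e(\fb_{i,p})\to e_p(\f)$ for all $p$. Moreover,
\begin{equation}\label{equ:total}
m(\f)=1-V^{-1}\sum_pe_p(\f).
\end{equation}
\end{lem}

\begin{proof}
Every irreducible subvariety of $Z(\fb)$ is the center of some $v\in\Xdiv$, and then $\f^\infty(v)\le-c\,v(\fb)<0$. So $Z(\fb)$ is finite. The inequality follows from $\f\le c\log|\fb_p|+O(1)$.

Now suppose $\f\le c\log|\fa|+O(1)$ with $\fa$ an $\fm_p$-primary ideal. Then $\f^\infty\le c\log|\fa|$ on $\Xdiv$, hence on $\Xan$ by \cite[Theorem~4.22]{BJ}. Let $c'\in(0,c)$ be rational. For large $i$ we have $\chi_i\le-c'$ on the compact set $\{\log|\fa|=-1\}$. By homogeneity, $c_i\,v(\fb_{i,p})\ge c'v(\fa)$ for all valuations $v$ centered at $p$. For $q$ divisible enough, $\fb_{i,p}^{qc_i}$ is thus contained in the integral closure of $\fa^{qc'}$. Hence $c_i^n\,e(\fb_{i,p})\ge c'^n e(\fa)$, which proves the convergence.

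By Lemmas~\ref{lem:alg} and~\ref{lem:points}, $m(\chi_i)=1-V^{-1}\sum_pc_i^n\,e(\fb_{i,p})$. Each term of the sum tends to $e_p(\f)$ from below, and $m(\chi_i)\to m(\f)$ by Proposition~\ref{prop:mass}. This gives \eqref{equ:total}.
\end{proof}

\subsection{Proof of Theorem~A\,(i)}
Suppose first that $\f$ is punctual. Fix $\mu\in\Lambda(\f)$, $p\in X(k)$ and $\delta>0$, and let $\chi=c\log|\fb|$ be as in Proposition~\ref{prop:res}. By Lemma~\ref{lem:mult}, $Z(\fb)$ is finite. Take $\fb'=\fb_p$ and $\fb''=\prod_{q\ne p}\fb_q$. By Lemmas~\ref{lem:alg} and~\ref{lem:points}, $\chi''$ is psh, and
\[
2^n\big(1-m(\chi''/2)\big)=V^{-1}\sum_{q\ne p}c^ne(\fb_q)\le V^{-1}\sum_{q\ne p}e_q(\f).
\]
Letting $\delta\to0$ gives $\mu_{\mathrm{res}}(\Xan\setminus\{p\})\le V^{-1}\sum_{q\ne p}e_q(\f)$. By \eqref{equ:total}, the total mass of $\mu_{\mathrm{res}}$ is $V^{-1}\sum_qe_q(\f)$. Hence $\mu_{\mathrm{res}}(\{p\})\ge V^{-1}e_p(\f)$ for every $p$. Comparing total masses once more, we get
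\[
\mu_{\mathrm{res}}=V^{-1}\sum_pe_p(\f)\,\delta_p .
\]
So $\Lambda(\f)$ is a single point, given by the formula in the theorem.

Conversely, suppose that $\f\in\cD$ is not punctual, and normalize by $\sup\f=0$. Pick $v\in\Xdiv$ with $\f^\infty(v)<0$, such that the closure $Z$ of its center has positive dimension. By Lemma~\ref{lem:alg}, there is an algebraic function $c\log|\fb|\ge\f^\infty\ge\f$ with $v(\fb)>0$. Thus $Z\subset Z(\fb)$. Fix a very ample line bundle $L$. After decreasing $c$, we may assume that $\om-c\,c_1(L)$ is ample. We claim that
\begin{equation}\label{equ:hyper}
\MA(\f)(H^\an)\ge c^n/V\quad\text{for every }H\in|L| .
\end{equation}

Write $H=\operatorname{div}(s)$, and pick a closed point $x\in H\cap Z$. For $t\ge0$ put
\[
u_t:=\max\{\f,\,c\log|s|-t\}\le c\log|\fm_x| .
\]
Both sides are psh, since $L\otimes\fm_x$ is globally generated. Proposition~\ref{prop:mass}\,(iii) and Lemmas~\ref{lem:alg} and~\ref{lem:points} give
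\[
m(u_t)\le1-c^ne(\fm_x)/V\le1-c^n/V .
\]
Pick $\mu_t\in\Lambda(u_t)$. The function $u_t$ is bounded on each open set $\{\log|s|>-R\}$. By Lemma~\ref{lem:local} with $\eta$ constant, the residual part of $\mu_t$ is carried by $H^\an$. Hence $\mu_t(H^\an)\ge c^n/V$. As $t\to\infty$ we have $u_t\searrow\f$, so $\mu_t\to\MA(\f)$ by Lemma~\ref{lem:Lambda}. Since $H^\an$ is closed, \eqref{equ:hyper} follows.

Now take $r$ general members of $|L|$. No point of $\Xan$ lies on more than $n$ of them, so \eqref{equ:hyper} gives $rc^n/V\le n$. This is absurd for large $r$.\qed

\section{The range of the Monge--Amp\`ere operator}\label{sec:range}
By \eqref{equ:total}, the multiplicities of a function in $\cD$ add up to at most $V$. In this section we show that they obey no other constraint, and finish the proof of Theorem~A.

\subsection{Prescribing multiplicities}

\begin{thm}\label{thm:pack}
Let $(b_p)_{p\in X(k)}$ be nonnegative real numbers with $\sum_pb_p\le V$. Then there is a punctual $\p\in\Phom$ such that $e_p(\p)=b_p$ for all $p$. If $n\ge2$ and some $b_p$ is positive, there are infinitely many such $\p$.
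\end{thm}

The proof iterates the following approximate statement.

\begin{lem}\label{lem:pack}
Let $\alpha$ be an ample class on a normal projective variety $Y$ of dimension $n$, and let $y_1,\dots,y_r$ be distinct closed points. Let $0<b_i'<b_i$ be real numbers with $\sum_ib_i\le(\alpha^n)$. Then there are $\fm_{y_i}$-primary ideals $\fb_i$ and $c_i\in\Q_{>0}$ such that
\[
b_i'<c_i^n\,e(\fb_i)<b_i ,
\]
and such that $\pi^\star\alpha-\sum_ic_iE_i$ is ample. Here $\pi$ is the normalized blowup of $\prod_i\fb_i$, and $E_i$ is the divisor defined by $\fb_i$.
\end{lem}

\begin{proof}
Choose $b_i''\in(b_i',b_i)$, and an ample $\Q$-line bundle $A$ with $\alpha-c_1(A)$ ample and $(A^n)>\sum_ib_i''$. The statement is unchanged if we multiply the classes by an integer $q$ and the numbers by $q^n$. So we may assume that $A$ is a line bundle, and that its sections vanishing on $S:=\{y_1,\dots,y_r\}$ embed $Y\setminus S$ in a projective space.

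Let $f_1,\dots,f_{n-1}$ be general such sections. By Bertini's theorem \cite[\S6]{Jou}, their zero scheme in $Y\setminus S$ is an integral curve. Their zero locus in $Y$ has no isolated points, so it is the closure $C$ of this curve. Thus $S\subset C$ and $(A\cdot C)=(A^n)$. When $n=1$, we simply have $C=Y$.

Pick a point $z_i$ over $y_i$ in the normalization of $C$. For $d\gg0$ we have
\[
h^0(C,dA)=d(A^n)+O(1)>\sum_i\lceil db_i''\rceil .
\]
Hence some nonzero section of $dA|_C$ vanishes to order at least $db_i''$ at each $z_i$. By Serre vanishing, it extends to $s\in H^0(Y,dA)$. The sections $f_1^d,\dots,f_{n-1}^d,s$ of $dA$ generate an ideal $\fb$ with finite zero locus. Put $\fb_i:=\fb_{y_i}$. The associativity formula for multiplicities \cite{Lec} gives
\[
e(\fb_i)=d^{n-1}\operatorname{length}\big(\cO_{C,y_i}/(s)\big)\ge d^{n-1}\ord_{z_i}(s)\ge d^nb_i'' .
\]
We can therefore choose rational $c_i\in(0,1/d)$ with $b_i'<c_i^n\,e(\fb_i)<b_i''$.

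As $dA\otimes\fb$ is globally generated, Lemma~\ref{lem:points} applies to $\fb$ with $c=1/d$. Giving the coefficient $0$ to the points outside $S$, we see that $\pi^\star\alpha-d^{-1}\sum_iE_i$ is nef. The same lemma, applied to $\prod_i\fb_i$, shows that $\pi^\star\alpha-\sum_ic_iE_i$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
If all $b_p$ vanish, take $\p=0$. Otherwise, write $\{p\mid b_p>0\}$ as an increasing union of nonempty finite sets $S_j$, $j\ge0$. Suppose $B=\sum_pB_p$ is a $\Q$-Cartier divisor on a birational model $\pi\colon Y\to X$, with $B_p$ supported over $p$. We put $e_p(B):=-(-B_p)^n$, so that
\[
(\pi^\star\om-B)^n=V-\sum_pe_p(B).
\]

We construct a tower of normal projective models $\pi_j\colon Y_j\to X$, with effective $\Q$-Cartier divisors $B_j$ supported over $S_j$, such that $\alpha_j:=\pi_j^\star\om-B_j$ is ample and $e_p(B_j)<b_p$ for $p\in S_j$. Start from $Y_0=X$ and $B_0=0$. Given $(Y_{j-1},B_{j-1})$, choose one closed point of $Y_{j-1}$ over each $p\in S_j$. The numbers $b_p-e_p(B_{j-1})$, for $p\in S_j$, are positive, and their sum is at most $(\alpha_{j-1}^n)$. Apply Lemma~\ref{lem:pack} to these data. Let $Y_j$ be the resulting blowup, and let $B_j$ be the pullback of $B_{j-1}$ plus the new divisor $\sum_pc_pE_p$. Each $E_p$ is contracted to a point of $Y_{j-1}$, so
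\[
e_p(B_j)=e_p(B_{j-1})+c_p^n\,e(\fb_p).
\]
We can thus arrange that $b_p-1/j<e_p(B_j)<b_p$ for all $p\in S_j$.

Since $-B_j$ is $\pi_j$-ample, the function $\chi_j(v):=-v(B_j)$ is algebraic, see \cite[Theorem~6.32]{BJ}. It is psh by Lemma~\ref{lem:alg}. The sequence $(\chi_j)$ decreases, and vanishes at every valuation whose center is not a closed point. Its limit $\p$ is therefore a punctual function in $\Phom$. By Lemma~\ref{lem:mult}, $e_p(\p)=\lim_je_p(B_j)=b_p$ for all $p$.

Finally let $n\ge2$, and fix $p\in S_0$. We may also start from the normalized blowup $Y_0$ of $\fm_p$, with exceptional divisor $E$, and from $B_0=cE$ for any small $c\in\Q_{>0}$. All divisors added later are exceptional over $Y_0$. For a component $F$ of $E$ we thus get $\p(\ord_F)=-c\ord_F(E)$. Distinct values of $c$ give distinct functions $\p$.
\end{proof}

\subsection{Proof of Theorem~A\,(ii) and (iii)}
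By part (i), every measure in $\MA(\cD)$ has the form stated in (ii). Conversely, let $\mu=\mu_0+\sum_pa_p\delta_p$ be such a probability measure. Closed points are pluripolar. By (i), a function $\f\in\PSH$ therefore lies in $\cD$ and solves $\MA(\f)=\mu$ iff
\[
\f^\infty\in\Psi\quad\text{and}\quad\NP(\f)=\mu_0 .
\]
Here $\Psi$ is the set of punctual $\p\in\Phom$ with $e_p(\p)=Va_p$ for all $p$; note that $e_p(\f)=e_p(\f^\infty)$ for punctual $\f$, by Lemma~\ref{lem:mult}.

The set $\Psi$ is nonempty by Theorem~\ref{thm:pack}. By \eqref{equ:total}, each $\p\in\Psi$ has mass $1-\sum_pa_p=|\mu_0|$. If $\mu_0=0$, then each $\p\in\Psi$ is itself a solution. If $\mu_0\ne0$, then Theorem~C shows that each $\p\in\Psi$ is the recession function of exactly one solution modulo constants. This proves (ii) and the first assertion of (iii).

If all $a_p$ vanish, then each $\p\in\Psi$ has mass $1=m(0)$. Corollary~\ref{cor:strict} gives $\Psi=\{0\}$, so the solution is unique modulo constants. If $n\ge2$ and some $a_p$ is positive, then $\Psi$ is infinite by Theorem~\ref{thm:pack}, and so is the set of solutions modulo constants.\qed

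\begin{rmk}\label{rmk:zero}
The positivity assumptions in Theorem~A\,(iii) and Theorem~C are needed. On $(\mathbb{P}^2,\cO(1))$, let $p=[0:0:1]$. The functions $\max\{\log|z_0|,\log|z_1|-t\}$, for $t\ge0$, are distinct modulo constants. All of them have recession function $\log|\fm_p|$, mass zero, and Monge--Amp\`ere measure $\delta_p$.
\end{rmk}

\end{document}
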